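\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\su}{\mathrm{su}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title{Universality of Shape-Changing Collisions of Coupled Bright Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colliding bright solitons of the Manakov model redistribute their intensity
among the modes. We determine which changes of shape can be produced in this
way. Let $m$ signal solitons of the $n$-mode system collide with finitely many
control solitons that are fixed in advance and do not depend on the signal
polarizations. We prove that a continuous transformation of the $m$
polarizations can be approximated uniformly by such collisions if and only if
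it is homotopic to the identity. We also establish the following properties.

(i) The controls may all have one prescribed amplitude, with velocities
confined to $m+1$ arbitrarily short intervals.

(ii) Smooth transformations of this class are approximated together with their
derivatives, and are reproduced exactly on any finite set of inputs. Hence
every Boolean function is computed exactly, with level restoration, by one
multisoliton collision without time gating.

(iii) If the amplitudes are free, fewer than $15mh$ controls realize any
switching table with $h$ entries to any accuracy, and almost every table
exactly. Almost every table needs at least $(1-1/n)mh$ controls.

(iv) If the amplitudes are free, a NAND circuit of depth $d$ is evaluated to
any accuracy with fewer than $13\cdot4^d$ controls.
\end{abstract}

\section{Introduction}

An optical pulse in a Kerr medium travels as a soliton when the nonlinearity
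balances the dispersion. In a birefringent fiber the pulse has two polarization
components, which are coupled by cross phase modulation [1]. When the self and
cross phase modulation coefficients are equal, the normalized envelopes obey
the integrable Manakov system [2],
\begin{equation}\label{man}
iq_z+q_{tt}+2(q^\dagger q)\,q=0,\qquad q=(q_1,\dots,q_n)^T .
\end{equation}
Here $z$ is the distance along the fiber and $t$ is the retarded time. The
birefringent fiber has $n=2$, and we allow any $n\ge2$. A bright soliton of
(\ref{man}) carries a polarization, that is, a complex line in $\mathbb C^n$,
which fixes how its intensity is shared among the modes.

Collisions preserve the amplitudes and velocities but alter the polarizations
[2]. Radhakrishnan, Lakshmanan and Hietarinta [3], and Lakshmanan, Kanna and
Radhakrishnan [4], exhibited this change of shape in the general two-soliton
solution and showed that it can switch a soliton between the modes. The
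analysis was extended to more modes and more solitons in [5]. The $N$-soliton
collision is known to factorize into pair collisions described by a
Yang--Baxter map [6--8].

These results give the outcome of a given collision. For switching one needs
the converse, namely which input--output relations can be produced by some
collision. Jakubowski, Steiglitz and Squier [9] observed that a collision with
a fixed soliton is a linear fractional transformation of the polarization.
Steiglitz [10] proved that Manakov spatial solitons perform arbitrary
computation if the beams are time gated, so that only selected beams meet.
Level restoration in soliton logic was studied in [11]. The construction of
[10] leaves open what can be done by a single solution of (\ref{man}), in which
every soliton meets every other one. In that setting two-input gates have been
obtained from four-soliton collisions [12,13]. There the outputs are read by a
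threshold, and a parameter of the fourth soliton is calculated from the input
states (see equations (9)--(12) of [13]).

In this paper we solve the converse problem, up to uniform approximation, for
control solitons that do not depend on the input. The only restriction is
topological: the transformation must be continuously deformable into the
identity (Theorem 1 in section 6). Section 2 recalls the collision law.
Section 3 shows that three intense solitons can sense the signals and rotate
them according to the result. Section 4 combines these rotations, and section 5
replaces the intense solitons by solitons of a prescribed amplitude. Section 7
counts the controls.

Three tools are borrowed. Lie brackets are combined with polynomial
approximation as in the control of ensembles [14,15]; see [16] for related
approximation of mappings by control systems. Soliton factors are treated as
elements of a loop group, as in [17]. The commutator construction for circuits
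is that of Barrington [18], in the one-qubit form found in [19].

\section{Bright $N$-Soliton Solution and the Collision Map}

Let $k_j=k_{jR}+ik_{jI}$, $j=1,\dots,N$, with $k_{jR}>0$ and
$k_{1I}>\dots>k_{NI}$. We call $k_j$ the wave number, $k_{jR}$ the amplitude
and $k_{jI}$ the velocity of the soliton $S_j$, so that $S_1$ is the fastest.
For nonzero $\alpha_j\in\mathbb C^n$ and $\eta_j=k_j(t+ik_jz)$, the bright
$N$-soliton solution is [20]
\[
q=\sum_{j,l}\alpha_le^{\eta_l}(W^{-1})_{lj},\qquad
W_{jl}=\frac{1+\alpha_j^\dagger\alpha_l\,e^{\eta_j^*+\eta_l}}{k_j^*+k_l}.
\]
As $z\to\pm\infty$ it separates into the solitons
$A_j^\pm k_{jR}e^{i\eta_{jI}}\,\mathrm{sech}(\eta_{jR}+\phi_j^\pm)$, where the
$A_j^\pm$ are unit vectors. We identify a polarization with its projector
$P_j^\pm=A_j^\pm A_j^{\pm\dagger}$ and put
\[
D(k;\kappa,P)=I+\frac{\kappa+\kappa^*}{k-\kappa}\,P,\qquad
D_j^\pm(k)=D(k;k_j,P_j^\pm).
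\]

We use two known facts [2,6--8]. The first is the collision law,
\begin{align}
\alpha_j&\propto D_1^-(k_j)\,D_2^-(k_j)\cdots D_{j-1}^-(k_j)\,A_j^-,\label{in}\\
\alpha_j&\propto D_N^+(k_j)\,D_{N-1}^+(k_j)\cdots D_{j+1}^+(k_j)\,A_j^+ ,\label{out}
\end{align}
where $\propto$ means equality up to a nonzero scalar. For $N=2$ this is the
shape-changing collision of [3,4]. The second is the refactorization identity,
\begin{equation}\label{ref}
D_1^-(k)\cdots D_N^-(k)=D_N^+(k)\cdots D_1^+(k).
\end{equation}
More generally, a product of factors $D$ with distinct wave numbers can be
rewritten with the wave numbers in any other order, by changing the projectors.

All matrices in (\ref{in}) and (\ref{out}) are invertible. So the incoming
polarizations may be prescribed freely. Equation (\ref{in}) then gives the
lines of the $\alpha_j$, and (\ref{out}) gives $P_N^+,P_{N-1}^+,\dots,P_1^+$ in
turn, as smooth functions of the data. Rescaling $\alpha_j$ adjusts the position
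and phase of $S_j$ alone, and has no effect on any polarization.

We now single out $m$ solitons as \emph{signals} and fix their wave numbers.
Their joint state is a point
\[
p=(P_1,\dots,P_m)\in X=(\mathbb{CP}^{n-1})^m .
\]
Whenever we refer to $p$, the indices $1,\dots,m$ label the signals alone, in
order of decreasing velocity. The other solitons are \emph{controls}. Their
wave numbers and incoming polarizations are fixed independently of $p$, and so
may be their incoming positions and phases. The map $X\to X$ from the incoming
to the outgoing state of the signals is called a \emph{collision map}. The
collision map with no controls is denoted by $\Sigma$. The signal velocities
divide the real line into $m+1$ open \emph{gaps}. Gap $s$, $0\le s\le m$, is
the one with exactly $s$ faster signals.

There is one immediate restriction on collision maps. Multiply all $N$
amplitudes by $\tau\in[0,1]$. As the velocities are distinct, the matrices in
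(\ref{in}) and (\ref{out}) remain continuous and invertible, and they equal $I$
at $\tau=0$. So every collision map is homotopic to the identity. Since
sufficiently close continuous maps $X\to X$ are homotopic, we have the
following statement.

\begin{proposition}
Every uniform limit of collision maps is homotopic to the identity of $X$.
\end{proposition}

\section{Asymptotic Analysis of the Collision with Three Intense Solitons}

For $w\ne0$ let $R_w=I-2ww^\dagger/(w^\dagger w)$ be the unitary reflection
along $w$. Throughout, $e$ and $f$ denote an orthonormal pair of vectors.

Consider any $N$ solitons. Take $\sigma>0$, $\beta\in\mathbb C$ and a real
number $c$ different from all their velocities. Let $S_1,\dots,S_{N_0}$ be the
solitons with velocity greater than $c$. We add three solitons of large
amplitude $K$:
\begin{itemize}
\item a \emph{probe}, with wave number $\kappa_0=K+ic$ and incoming
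polarization $f+2\beta e/K$;
\item two \emph{pumps}, with wave numbers $\kappa_1=\kappa_0+i\sigma\sqrt K$
and $\kappa_2=\kappa_0+2i\sigma\sqrt K$, both with incoming polarization $e$.
\end{itemize}
For large $K$ the pumps are the two fastest solitons. The product of their
incoming factors is
\[
\Lambda(k)=I+(\lambda(k)-1)ee^\dagger,\qquad
\lambda(k)=\frac{(k+\kappa_1^*)(k+\kappa_2^*)}{(k-\kappa_1)(k-\kappa_2)} .
\]
As $K\to\infty$ we have, at the original wave numbers,
\begin{equation}\label{atk}
\Lambda(k_j)\to I,\qquad D(k_j;\kappa_0,P)\to I-2P .
\end{equation}
At the wave number of the probe, on the other hand,
\begin{equation}\label{atkappa}
\lambda(\kappa_0)=\Big(1+\frac{2i\sqrt K}{\sigma}\Big)
\Big(1+\frac{i\sqrt K}{\sigma}\Big),\qquad
D(\kappa_0;k_l,P)=I+\frac{2k_{lR}}{K}P+O(K^{-2}).
\end{equation}
Thus the original solitons perturb the probe by an amount of order $1/K$, and
the pumps amplify the perturbation by a factor of order $K$.

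\medskip
\noindent(i) \underline{Limit $z\to-\infty$:}
Put $T=\sum_{l\le N_0}k_{lR}P_l^-$. By (\ref{in}) and (\ref{atkappa}), the
vector $\alpha$ of the probe may be taken to be
\begin{equation}\label{probe}
\Lambda(\kappa_0)\Big[f+\frac2K(Tf+\beta e)+O(K^{-2})\Big]\ \longrightarrow\
w=f-\frac4{\sigma^2}\,(\beta+e^\dagger Tf)\,e .
\end{equation}
Let a tilde refer to the collision of the original $N$ solitons alone, with the
incoming polarizations
\[
\tilde P_j^-=P_j^-\quad(j\le N_0),\qquad
\tilde P_j^-=R_fP_j^-R_f\quad(j>N_0).
\]
By (\ref{atk}), the pumps drop out of equation (\ref{in}) for $S_j$ in the
limit. For $j>N_0$ the probe contributes a factor $R_f$, and moving it to the
right replaces each later $P_l^-$ by $\tilde P_l^-$. Hence the line of
$\alpha_j$ tends to the line of $\tilde\alpha_j$ for every $j$.

\medskip
\noindent(ii) \underline{Limit $z\to+\infty$:}
We solve (\ref{out}) starting from the slowest soliton. The pumps come last and
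are not needed. For $j>N_0$ we obtain $P_j^+\to\tilde P_j^+$. By
(\ref{atkappa}) and (\ref{probe}) the outgoing polarization of the probe tends
to $w$, so its outgoing factor at $k_j$ tends to $R_w$. For $j\le N_0$,
equation (\ref{out}) becomes in the limit
\[
\tilde\alpha_j\propto\tilde D_N^+\cdots\tilde D_{N_0+1}^+\,R_w\,
D_{N_0}^+\cdots D_{j+1}^+A_j^+ ,
\]
with all factors evaluated at $k_j$. Descending induction on $j$ gives
$P_j^+\to R_w\tilde P_j^+R_w$.

\medskip
The vector in (\ref{probe}) is nonzero and is a smooth function of $K^{-1/2}$
and of the incoming polarizations, up to and including $K^{-1/2}=0$. The
matrices used elsewhere in (i) and (ii) are smooth and invertible there. The
limits therefore hold uniformly, with all derivatives with respect to the
incoming polarizations. If the pumps are omitted, the same calculation holds
with $\Lambda=I$ and $w=f$.

We apply this to the signals and controls of a collision map $F$, with $c$ in
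gap $s$. We first reflect by $R_f$ the incoming polarizations of the old
controls slower than the probe, which cancels the reflection found in (i). The
old controls contribute a constant to $T$, and this is absorbed in $\beta$.
Write $U^{\le s}$ and $U^{>s}$ for the action of a unitary matrix $U$ on the
first $s$ signals and on the remaining ones. The new collision maps converge to
\begin{equation}\label{op}
p\longmapsto R_{w(p)}^{\le s}\,F(R_f^{>s}p),\qquad
w(p)=f+\big(b-\gamma\,e^\dagger T_s(p)f\big)e,
\end{equation}
where $T_s(p)=\sum_{l\le s}k_{lR}P_l$ involves only the signals. Here
$b\in\mathbb C$ and $\gamma=4/\sigma^2>0$ are arbitrary.

Fix an integer $r\ge1$. Let $\cC$ be the $C^r$ closure of the set of collision
maps, and $\cC_L$ the $C^r$ closure of those with at most $L$ controls. The
operation (\ref{op}) is continuous in $F$. It therefore maps $\cC$ into $\cC$
and $\cC_L$ into $\cC_{L+3}$. By taking limits in $\gamma$ and $b$ and varying
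$e$, the same is true with any constant $w$. With $w=f$ one control suffices.

Call a $C^r$ map $u:X\to U(n)^m$ a \emph{multiplier} if $p\mapsto u(p)F(p)$
lies in $\cC$ for every $F\in\cC$. We say that it has \emph{cost} $L'$ if,
in addition, $u\,\cC_L\subset\cC_{L+L'}$ for all $L$. Products of multipliers
are multipliers, and their costs add.

\begin{proposition}
The following are multipliers.
\begin{itemize}
\item[(a)] A constant reflection acting on all signals, with cost $1$.
\item[(b)] The reflection $R_{w(p)}$ acting on all signals, where $w(p)$ is
given by (\ref{op}) with $s=m$, with cost $3$.
\item[(c)] A product of two constant reflections acting on the first $s$
signals, with cost $4$.
\item[(d)] The map $p\mapsto Vu(Vp)V$, where $u$ is a multiplier and $V$ is a
constant reflection acting on one signal only. The cost increases by $4$.
\end{itemize}
\end{proposition}

Indeed, (a) and (b) are the case $s=m$ of (\ref{op}). For (c) we apply
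(\ref{op}) with $w=f$ and then with a constant $w$, and the two reflections of
the input cancel. For (d), let $V$ be $R_f$ acting on signal $l$. Applying
(\ref{op}) with $w=f$ for $s=l-1$ and $s=l$ turns $F$ into $VFV$. We do this,
multiply by $u$, and do it again.

\section{Generation of Arbitrary Polarization Rotations}

The following standard facts will be used here and in the next section. Let
$\cG$ be a closed subgroup of the invertible elements of a Banach algebra of
$n\times n$ matrix functions. Put
\begin{align*}
\Lie\cG&=\{\xi:\ e^{\tau\xi}\in\cG\ \mbox{for all real }\tau\},\\
\cA(\cG)&=\{\mbox{scalar functions }\varphi:\ \varphi\,\su(n)\subset\Lie\cG\}.
\end{align*}
By the Trotter product and commutator formulas, $\Lie\cG$ is a closed real Lie
algebra. If $u(\tau)=I+\tau\xi+o(\tau)$ lies in $\cG$ for small $\tau>0$, then
$\xi\in\Lie\cG$, because $u(\tau/l)^l\to e^{\tau\xi}$ as $l\to\infty$. Finally,
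$\cA(\cG)$ is a closed real algebra, because
$[\varphi A,\psi B]=\varphi\psi[A,B]$ and commutators span $\su(n)$.

Let $\cG$ consist of those $u$ for which both $u$ and $u^{-1}$ are multipliers.
It is a closed group in the algebra of $C^r$ matrix functions on
$X\times\{1,\dots,m\}$. We compute $\cA=\cA(\cG)$ in three steps.

\medskip
\noindent(i) \underline{Constant functions:}
Direct multiplication gives
\begin{equation}\label{C}
C_\theta=R_{e+f}\,R_{e+e^{i\theta}f}=\exp\big[i\theta(ee^\dagger-ff^\dagger)\big].
\end{equation}
The matrices $i(ee^\dagger-ff^\dagger)$ span $\su(n)$ as $e$ and $f$ vary. By
Proposition 2(c), $\cA$ contains the indicator function of
$X\times\{1,\dots,s\}$ for each $s$. It therefore contains the indicator of
each $X\times\{j\}$.

\medskip
\noindent(ii) \underline{The total polarization:}
Put $\zeta(p)=e^\dagger T_m(p)f=\zeta_R+i\zeta_I$ and $w=f-\gamma\zeta e$. By
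Proposition 2(a,b), $R_wR_f$ lies in $\cG$ for $\gamma>0$, and
\[
R_wR_f=I+2\gamma\big[\zeta_R(fe^\dagger-ef^\dagger)
-i\zeta_I(ef^\dagger+fe^\dagger)\big]+O(\gamma^2).
\]
So the expression in square brackets lies in $\Lie\cG$. Its commutator with the
constant $i(ef^\dagger+fe^\dagger)$ is $2i\zeta_R(ff^\dagger-ee^\dagger)$. The
set of $A\in\su(n)$ with $\zeta_RA\in\Lie\cG$ is thus a nonzero ideal. As
$\su(n)$ is simple, $\zeta_R\in\cA$.

\medskip
\noindent(iii) \underline{The individual polarizations:}
Let $V$ be $R_e$ acting on signal $l$. By Proposition 2(d), the automorphism
$u\mapsto Vu(V\,\cdot)V$ preserves $\cG$. Applying it on each $X\times\{j\}$
separately shows that $\zeta_R(Vp)$ also belongs to $\cA$. Now
\[
\zeta_R(p)-\zeta_R(Vp)=2k_{lR}\,\mathrm{Re}\,(e^\dagger P_lf).
\]
The matrices $ef^\dagger+fe^\dagger$ span the traceless Hermitian matrices, and
$\mathrm{tr}\,P_l=1$. Hence $\cA$ contains the real and imaginary parts of all
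entries of all the $P_l$. These functions embed $X$ in a Euclidean space, so
polynomials in them are dense in $C^r(X,\mathbb R)$. Consequently $\cA$
contains all real $C^r$ functions, and $e^\xi$ is a multiplier for every smooth
$\xi:X\to\su(n)^m$.

\medskip
For nearby polarizations $P$ and $P'$ there is a smooth function
$\xi(P,P')\in\su(n)$ with
\begin{equation}\label{xi}
e^{\xi(P,P')}Pe^{-\xi(P,P')}=P',\qquad \xi(P,P)=0 .
\end{equation}
This follows from the inverse function theorem on restricting $\xi$ by
$P\xi+\xi P=\xi$. We use the same notation, signal by signal, for nearby
points of $X$.

Now let $F:X\to X$ be smooth and homotopic to the identity. By Proposition 1 it
is smoothly homotopic to $\Sigma$. Subdividing the homotopy gives a finite
sequence of smooth maps $F_0=\Sigma,F_1,F_2,\dots$ that ends with $F$, in which
consecutive maps are uniformly close. Then $F_{l+1}=e^{\xi(F_l,F_{l+1})}F_l$,
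so each $F_l$ lies in $\cC$. We have proved the converse of Proposition 1.

\begin{proposition}
Every smooth map $X\to X$ homotopic to the identity is a $C^r$ limit of
collision maps.
\end{proposition}

\section{Control Solitons of Equal Amplitude}

The controls used so far have very large and widely different amplitudes. We
now remove this feature. Fix $\rho>0$ and a nonempty open interval $J_s$ in
each gap $s$. Call a collision map \emph{admissible} if all its controls have
amplitude $\rho$ and velocities in $J_0\cup\dots\cup J_m$. After shrinking
$J_s$ we may assume that its closure is a compact subset of the gap.

For $\mathrm{Re}\,\kappa>0$ let
$\ell_\kappa(k)=\log[(k+\kappa^*)/(k-\kappa)]$. We take the branch that is
holomorphic off the horizontal segment $[-\kappa^*,\kappa]$ and vanishes at
infinity. Then $D=\exp(\ell_\kappa P)$, and we work with its scalar multiple
\begin{equation}\label{hat}
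\hat D(k;\kappa,P)=\exp\big[\ell_\kappa(k)(P-I/n)\big]
=I+\frac{\kappa+\kappa^*}{k}(P-I/n)+O(k^{-2}).
\end{equation}
These factors have determinant one and still satisfy (\ref{ref}).

By a rectangle we mean a bounded open rectangle with horizontal and vertical
sides, symmetric about the imaginary axis. Let $\Omega$ be a rectangle, or a
union of two rectangles with disjoint closures. We denote by $\cB(\Omega)$ the
Banach algebra, with the supremum norm, of matrix functions that are continuous
on the complement of $\Omega$ in the Riemann sphere and holomorphic in its
interior.

\medskip
\noindent(i) \underline{Approximation of one factor:}
Let the rectangle $\Omega$ contain $\rho+iJ$, where $J$ is a nonempty open
interval. The product of $\hat D(k;\kappa,P)$ over the projectors of an
orthonormal basis is $I$. So the finite products of factors $\hat D$ with wave
numbers in $\rho+iJ$ form a group. Let $\cG$ now denote its closure in
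$\cB(\Omega)$. We claim that $\cG$ contains $\hat D(k;\kappa',P)$ for every
$P$ and every wave number $\kappa'\in\Omega$.

Take $\kappa=\rho+ic$ with $c\in J$, and put $a=1/(k-\kappa)$ and
$\tilde a=1/(k+\kappa^*)$. Varying $c$ gives the element
\[
(\partial_c\hat D)\hat D^{-1}=(a-\tilde a)\,i(P-I/n)
\]
of $\Lie\cG$. The matrices $i(P-I/n)$ span $\su(n)$, so
$a-\tilde a\in\cA(\cG)$. Next let $P$ project on $e\cos\theta+f\sin\theta$. At
$\theta=0$ we find
\[
(\partial_\theta\hat D)\hat D^{-1}
=\rho(a-\tilde a)(ef^\dagger-fe^\dagger)+\rho(a+\tilde a)(ef^\dagger+fe^\dagger).
\]
The first term is already in $\Lie\cG$, and the matrices
$i(ef^\dagger+fe^\dagger)$ span $\su(n)$. Hence $i(a+\tilde a)\in\cA(\cG)$.

Write $\varphi^\#(k)=\varphi(-k^*)^*$. Then $a^\#=-\tilde a$, so both
$a-\tilde a$ and $i(a+\tilde a)$ are fixed by $\#$. So is
$\varphi=-i\ell_{\kappa'}$, which is holomorphic in a neighbourhood of the
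complement of $\Omega$ and vanishes at infinity. By Runge's theorem, $\varphi$
is a uniform limit on that complement of polynomials $\pi$ in $a$ without
constant term. It is then also the limit of $(\pi+\pi^\#)/2$. These are real
polynomials in $a-\tilde a$ and $i(a+\tilde a)$ without constant term. Thus
$\varphi\in\cA(\cG)$, and
$\hat D(k;\kappa',P)=\exp[\varphi\,i(P-I/n)]$ lies in $\cG$, as claimed.

In an approximating product we may perturb the wave numbers within $\rho+iJ$
until they are distinct. We may then refactorize it in order of decreasing
velocity. It becomes the incoming product of a train of solitons of amplitude
$\rho$ with velocities in $J$.

\medskip
\noindent(ii) \underline{Stability of factorization:}
Let $\Omega'$ and $\Omega''$ be rectangles with disjoint closures. Consider
invertible $U'\in\cB(\Omega')$ and $U''\in\cB(\Omega'')$ that equal $I$ at
infinity. The map $(U',U'')\mapsto U'U''$ is injective. For if
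$U_1'U_1''=U_2'U_2''$, then $(U_2')^{-1}U_1'=U_2''(U_1'')^{-1}$ extends
holomorphically to the whole sphere and equals $I$. The derivative of the map
is
\[
(\xi',\xi'')\longmapsto U'\big[(U')^{-1}\xi'+\xi''(U'')^{-1}\big]U'' .
\]
By Cauchy's formula, an element of $\cB(\Omega'\cup\Omega'')$ that vanishes at
infinity is uniquely a sum of such elements of $\cB(\Omega')$ and
$\cB(\Omega'')$. So the derivative is an isomorphism. By the inverse function
theorem, the products $U'U''$ form an open subset of the elements of
$\cB(\Omega'\cup\Omega'')$ equal to $I$ at infinity, and $U'$ depends smoothly
on the product.

\medskip
\noindent(iii) \underline{Replacement of the controls:}
Take any collision map. Let $G_s$ be the ordered product of the incoming
factors $\hat D$ of its controls in gap $s$. The full incoming product is
\[
M(p)=G_0\,\hat D(k;k_1,P_1)\,G_1\cdots\hat D(k;k_m,P_m)\,G_m .
\]
Choose a rectangle $\Omega_s$ that contains $\rho+iJ_s$ and the wave numbers in
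$G_s$, and whose closure lies in the horizontal strip of gap $s$. By (i), $G_s$
is a limit in $\cB(\Omega_s)$ of incoming products of trains with wave numbers
in $\rho+iJ_s$. These trains do not depend on $p$, so they define admissible
collision maps.

Fix a signal $j$. Draw horizontal lines just above and just below $k_j$, so
close to it that the closed band between them meets no $\overline{\Omega}_s$.
For either line, choose a rectangle $\Omega'$ strictly below it and a rectangle
$\Omega''$ strictly above it, which together contain all the $\Omega_s$ and all
signal wave numbers. By (\ref{ref}), $M(p)=U'U''$, where $U'$ is the product of
the outgoing factors of the solitons below the line. By (\ref{hat}), the
coefficients of $1/k$ in the two functions $U'$ differ by
$2k_{jR}(P_j^+-I/n)$.

It follows from (ii) that $P_j^+$ is given by one smooth function of $M(p)$,
valid for the original controls and for the approximating trains. The
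approximating products converge to $M(p)$ with all derivatives in $p$, and $X$
is compact. This proves the following result.

\begin{proposition}
Every collision map is a $C^r$ limit of admissible collision maps.
\end{proposition}

\section{Universal Switching of Bright Solitons in the Manakov Model}

Let $F$ be smooth and homotopic to the identity. Propositions 3 and 4
approximate it by admissible collision maps. We now make the approximation
exact at given distinct inputs $p^1,\dots,p^h$.

Put $Y=X^h$ and $y_*=(F(p^1),\dots,F(p^h))$. Choose smooth real functions
$\chi_\nu$ on $X$, equal to $1$ at $p^\nu$ and to $0$ at the other given
inputs. Choose a smooth cutoff $\chi$ on $Y$, equal to $1$ near $y_*$ and with
small support. Using (\ref{xi}), define for $y=(y^1,\dots,y^h)$
\[
F_y(p)=\exp\Big[\chi(y)\sum_\nu\chi_\nu(p)\,\xi\big(F(p^\nu),y^\nu\big)\Big]F(p).
\]
Then $F_{y_*}=F$. Given $\epsilon>0$, take a closed coordinate ball $B$ about
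$y_*$ on which $F_y(p^\nu)=y^\nu$ and $F_y$ is within $\epsilon/2$ of $F$ in
$C^r$.

Regard $y$ as the state of $mh$ additional signals, with amplitude $\rho$ and
distinct velocities in $J_0$. Every gap of the enlarged system meets one of the
$J_s$. The map $(p,y)\mapsto(F_y(p),y)$ is homotopic to the identity of
$X\times Y$. So Propositions 3 and 4 approximate it in $C^r$, using controls of
amplitude $\rho$ with velocities in the $J_s$. Let $\Phi_y(p)$ be the $X$
component of the approximation.

If the approximation is good enough, $\Phi_y$ is within $\epsilon$ of $F$ for
all $y\in B$. Moreover, the map $y\mapsto(\Phi_y(p^1),\dots,\Phi_y(p^h))$ moves
the points of $B$ by less than the radius of $B$. By Brouwer's fixed point
theorem it takes the value $y_*$ at some $y\in B$. We fix the additional
signals in this state, so that they become controls. Together with Proposition
1 and the smoothing of continuous maps, this gives the main result.

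\begin{theorem}
Let $n\ge2$, and let $m\ge1$ signal solitons have any amplitudes and distinct
velocities. Prescribe an amplitude $\rho>0$ and a nonempty open interval of
velocities in each gap.
\begin{itemize}
\item[(a)] A continuous map $F:X\to X$ is a uniform limit of collision maps if
and only if it is homotopic to the identity. In that case it is a uniform limit
of admissible collision maps.
\item[(b)] Suppose that $F$ is smooth and homotopic to the identity. For every
$r$, every $\epsilon>0$ and every finite subset of $X$, there is an admissible
collision map that is within $\epsilon$ of $F$ in $C^r$ and equals $F$ on that
subset.
\end{itemize}
\end{theorem}

The consequences for switching fall into the following cases.

\medskip
\noindent\underline{case(i)}: \emph{Arbitrary responses away from a small set.}
The states in which no signal is orthogonal to a given vector form an open
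dense set $\mathbb C^{(n-1)m}\subset X$. On a closed ball in this set, any
smooth map into $X$ is homotopic to the inclusion. By homotopy extension and
smoothing, it agrees on a slightly smaller ball with a smooth map $X\to X$
homotopic to the identity. Hence every smooth response, whatever its homotopy
class, can be approximated outside a set of inputs of arbitrarily small volume.

\medskip
\noindent\underline{case(ii)}: \emph{Exact logic with level restoration.}
Any finite set of inputs lies in the interior of such a ball. Assign arbitrary
outputs to these inputs, and take the map in case (i) to be constant near each
of them. Theorem 1(b) gives one set of controls that produces all the assigned
outputs exactly. The collision map has derivative of norm less than $\epsilon$
near each input, so small errors in the signal polarizations are reduced. If
$0$ and $1$ are encoded by two modes, this realizes every map
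$\{0,1\}^m\to\{0,1\}^m$, including NAND, fan-out and other irreversible maps.

\medskip
\noindent\underline{case(iii)}: \emph{Impossible devices.}
A map homotopic to the identity has degree one and is therefore onto. So
neither a perfect polarizer nor the copier $(P_1,P_2)\mapsto(P_1,P_1)$ can be
approximated on all inputs. The exchange of two polarizations is also excluded,
since it acts nontrivially on $H^2(X)$. The Lefschetz number of a collision map
is $n^m\neq0$. Hence, for any controls, some signal state emerges with no change
of shape.

\medskip
\noindent\underline{case(iv)}: \emph{Controls on one side only.}
Let $m=1$, let all controls lie in one gap, and let $G$ be the product of their
incoming factors $D$. If they are faster than the signal, (\ref{in}) and
(\ref{out}) give $A^+\propto G(k_1)A^-$. If they are slower, the residue of
(\ref{ref}) at $k_1$ gives $A^+\propto G(k_1)^\dagger A^-$. These are linear
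fractional transformations, as in [9]. Thus for $m=1$ both velocity intervals
in Theorem 1 are needed.

\section{Number of Control Solitons}

In this section the wave numbers of the controls are unrestricted, and we use
the costs given in Proposition 2.

\medskip
\noindent(i) \underline{Switching tables:}
Fix distinct inputs $p^1,\dots,p^h$. The \emph{table} of a map $F$ is
$(F(p^1),\dots,F(p^h))\in X^h$.

We first arrange that the matrices $T_m(p^\nu)$ are distinct. Apply (\ref{op})
without pumps for $s=1,\dots,m-1$, with unit vectors $f_1,\dots,f_{m-1}$. This
uses $m-1$ controls. It replaces $F$ by $V'FV$, where $V,V'\in U(n)^m$ are
constant and $V_j=R_{f_1}\cdots R_{f_{j-1}}$. For $p\ne p'$ put
$\Delta_j=k_{jR}(P_j-P_j')$. Then
\[
T_m(Vp)-T_m(Vp')=\Delta_1+R_{f_1}\big(\Delta_2+R_{f_2}(\Delta_3+\cdots)R_{f_2}\big)R_{f_1}.
\]
If $H\ne0$ is Hermitian and traceless, then $R_fHR_f$ is not constant in $f$.
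Working outwards from the last nonzero $\Delta_j$, we can therefore make the
right side nonzero. By real analyticity it is nonzero for generic $f_j$, and so
one choice works for all pairs of inputs. Since $V'$ is invertible, it is
enough to realize all tables for the inputs $Vp^\nu$, which we rename $p^\nu$.

For a generic orthonormal pair $e,f$, the numbers
$\zeta(p^\nu)=e^\dagger T_m(p^\nu)f$ are now distinct. Fix $\nu$ and $j$. With
$C_\theta$ as in (\ref{C}), consider
\[
u(p)=C_{-\theta}^{\le j}\,R_{w(p)}\,C_\theta^{\le j}\,R_{w(p)},\qquad
w(p)=f+\big[1-\gamma(\zeta(p)-\zeta(p^\nu))\big]e .
\]
This multiplier has cost $4+3+4+3=14$, and it does not act on the signals after
the $j$th. At $p^\nu$ we have $w=e+f$, so $u=C_{-2\theta}^{\le j}$. At the
other inputs $R_w\to R_e$ as $\gamma\to\infty$. Since $R_e$ commutes with
$C_\theta$, we have $u\to I$ there.

Thus 14 further controls apply $C_{-2\theta}^{\le j}$ to one entry of the table
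and leave the others unchanged, to any accuracy. By continuity this holds for
all orthonormal $e,f$. Any two polarizations lie in a common plane, and every
element of the group $SU(2)$ of that plane has the form (\ref{C}). So we can
give signal $j$ any output at $p^\nu$. We do this for all $\nu$ and for
$j=m,m-1,\dots,1$ in this order, starting from $\Sigma$. The tables obtained
with at most $14mh+m-1$ controls are therefore dense in $X^h$.

On the other hand, a control has only $2n$ relevant real parameters, two for
its wave number and $2n-2$ for its polarization. By (\ref{in}) and (\ref{out}),
the table is a rational function of these parameters for each ordering of the
velocities. The tables obtained with at most $L$ controls thus form a
semialgebraic set of dimension at most $2nL$, and its closure has the same
dimension. The space $X^h$ has dimension $2(n-1)mh$. Also, a dense
semialgebraic subset of $X^h$ has a complement of lower dimension. We conclude
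that $mh$ is the correct order.

\begin{theorem}
For any $h$ distinct inputs, every table is realized to any accuracy, and
almost every table exactly, with fewer than $15mh$ controls. The tables that
can be realized to any accuracy with fewer than $(1-1/n)mh$ controls form a set
of measure zero.
\end{theorem}

\noindent(ii) \underline{Logic circuits:}
A function given by a shallow circuit needs far fewer controls than its table
suggests. Encode $0$ by $e$ and $1$ by $f$. Let the signals $2,\dots,m$ carry
the bits $x_2,\dots,x_m$, and let signal 1 start in the state $e$. All factors
$D$ of the signals are then diagonal in one basis, so $\Sigma$ leaves these
states unchanged.

Let $\psi(x)$ be computed by a circuit of two-input NAND gates of depth at most
$d$. Let $Q\ne\pm I$ belong to the group $SU(2)$ of the plane of $e$ and $f$.
We construct a multiplier of cost $c_d$ that acts on signal 1 as $Q^{\psi(x)}$.

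For $d=0$ we have $\psi=x_l$. Let $V$ reflect signal $l$ along
$e\cos(\pi/8)+f\sin(\pi/8)$. Then
\[
e^\dagger T_m(Vp)f=k_{lR}\big(\tfrac12-x_l\big).
\]
With $b=\gamma k_{lR}/2$ we get $w(Vp)=f+\gamma k_{lR}x_le$. By Proposition
2(a,b,d), a multiplier of cost 8 acts on signal 1 as $R_{w(Vp)}R_f$. This is
the identity for $x_l=0$. For $x_l=1$ it is a rotation of the plane through the
angle $2\arctan(\gamma k_{lR})$, which can take any value in $(0,\pi)$. For a
suitable $\gamma$, conjugation by a constant element of $SU(2)$ turns it into
$Q$. This needs four constant reflections, so $c_0=12$.

Next let $\psi$ be the NAND of $\psi_1$ and $\psi_2$. Every element of $SU(2)$
is a commutator, so $Q^{-1}=Q_1Q_2Q_1^{-1}Q_2^{-1}$, and necessarily
$Q_1,Q_2\ne\pm I$. As in [18,19],
\[
Q^{\psi}=Q\,Q_1^{\psi_1}Q_2^{\psi_2}Q_1^{-\psi_1}Q_2^{-\psi_2}.
\]
Hence we may take $c_d=4c_{d-1}+2$, that is, $c_d=(38\cdot4^d-2)/3$. We finally
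choose $Q$ with $Qe=f$ and apply the multiplier to $\Sigma$.

\begin{theorem}
Let $\psi$ be computed by a NAND circuit of depth $d$, and let $\epsilon>0$.
There is a set of fewer than $13\cdot4^d$ controls such that, for every input
$x$, signal 1 emerges within $\epsilon$ of the state encoding $\psi(x)$.
\end{theorem}

In particular, circuits of logarithmic depth need only polynomially many
solitons. The controls in Theorems 2 and 3 have widely separated amplitudes,
and section 5 gives no bound on the number of equal solitons that replace them.
We have also not estimated the precision with which the controls must be
prepared. Whether every circuit of polynomial size can be evaluated by
polynomially many ungated solitons remains open.

\end{document}
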